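\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\title[The critical exponent for $(MG)$]{On the critical exponent for the fractionally diffusive magneto-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\Rf{{\mathcal R}}
\def\Sr{{\mathcal S}}
\def\OO{{\mathcal O}}
\def\Th{\Theta}
\def\Ub{\boldsymbol U}
\def\Vb{\boldsymbol V}
\def\MM{\boldsymbol M}
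\def\kk{\boldsymbol k}
\def\xx{\boldsymbol x}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\ii{{\rm i}}
\def\lo{{\rm lo}}
\def\hi{{\rm hi}}
\def\dist{\mathop{\rm dist}\nolimits}
\renewcommand\hat{\widehat}
\newcommand{\pn}[2]{|\!|\!|#1|\!|\!|_{#2}}

\begin{document}

\begin{abstract}
We consider the magneto-geostrophic equation on $\TT^3$ with a smooth source and with diffusion $(-\Delta)^\gamma$. Friedlander, Rusin and Vicol proved that it is locally well-posed for $\gamma>1/2$, and the whole range $\gamma<1$ has been regarded as supercritical. We show that the threshold for global regularity is $\gamma=3/4$. If $\gamma>3/4$, every smooth solution is global, whatever the size of the data. If $\gamma<3/4$, there is a source, $C^\infty$ in space and time, for which a solution starting from rest blows up in finite time. For $1/2<\gamma<3/4$ we also identify $3/2-2\gamma$ as the sharp anisotropic H\"older exponent above which singularities are excluded. The case $\gamma=3/4$ itself is left open.
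\end{abstract}

\subjclass[2020]{76D03, 35Q35, 76W05, 35B44}
\keywords{Magneto-geostrophic equation, fractional diffusion, global regularity, finite time blow-up, anisotropic Littlewood--Paley decomposition.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Convection in the Earth's liquid core is governed, to leading order, by a balance between the Coriolis force, the Lorentz force, pressure and buoyancy. In the model of Moffatt and Loper \cite{ML} this balance determines the velocity $\Ub$ linearly from the buoyancy $\Th$, and the dynamics reduce to an active scalar equation, the magneto-geostrophic equation $(MG)$. With fractional diffusion, and on $\TT^3=(\RR/2\pi\ZZ)^3$, it reads
\begin{align}
\partial_t\Th+\Ub\cdot\nabla\Th+\kappa(-\Delta)^\gamma\Th=S,\qquad \Ub=\MM\Th. \label{eq:MG}
\end{align}
Here $S(t,\xx)$ is a given smooth source, and $\MM=(M_1,M_2,M_3)$ is the Fourier multiplier with symbol
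\begin{align}
\hat\MM(\kk)=\frac{\big(ak_2k_3|\kk|^2-bk_1k_2^2k_3,\ -ak_1k_3|\kk|^2-bk_2^3k_3,\ bk_2^2(k_1^2+k_2^2)\big)}{a^2k_3^2|\kk|^2+b^2k_2^4}\label{eq:M}
\end{align}
for $k_3\ne0$. The positive constants $a=2\Omega$ and $b=\beta^2/\eta$ are given by the rotation rate, the mean magnetic field and the magnetic diffusivity. The symbol is real, even and orthogonal to $\kk$. As in \cite{Survey} we set $\hat\MM=0$ on $\{k_3=0\}$. The model is usually posed for functions of zero vertical mean. Our regularity results do not need this restriction, and our singular solutions obey it, since they are odd in $x_3$.

The symbol satisfies $|\hat\MM(\kk)|\le C|\kk|$ on $\ZZ^3$, and no better isotropic bound holds. Counting derivatives thus suggests that $\gamma=1$ is critical for the maximum principle. For $\gamma=1$, Friedlander and Vicol \cite{FV1,FV3} proved global regularity by De Giorgi's method, and for $\kappa=0$ they proved ill-posedness in Sobolev spaces \cite{FV2}. The work closest to ours is that of Friedlander, Rusin and Vicol \cite{FRV}, who treated $0<\gamma<1$. They showed that \eqref{eq:MG} is locally well-posed for $\gamma>1/2$ and Lipschitz ill-posed for $\gamma<1/2$. For $\gamma\geq1/2$ they obtained global solutions when the data and the source are small, or have Fourier support in a suitable plane. Data of the latter kind were also used by Lear \cite{Lear} when $\kappa=0$. Friedlander and Suen \cite{FS15,FS26} have studied viscous variants, in which the constitutive law does not lose derivatives. To our knowledge, the global behavior of general smooth solutions of \eqref{eq:MG} had not been decided for any $\gamma\in(1/2,1)$.

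In this paper we show that the dividing exponent is $\gamma=3/4$. The reason is that the velocity is large only in directions in which the scalar oscillates slowly. At frequencies $\kk\approx(\la,\la^{1/2},1)$, where $\hat\MM$ is largest, its components have sizes $(\la^{1/2},\la,\la)$. For bounded waves of this shape $\Ub\cdot\nabla$ has size $\la^{3/2}$ rather than $\la^2$, and this is to be compared with $\la^{2\gamma}$.

In Section~\ref{sec:global} we prove that for $\gamma\in(3/4,1]$ all smooth solutions are global (Theorem~\ref{thm:global}). The difficulty is that waves of different shapes interact. We decompose each dyadic shell according to the size of the symbol, and find a norm which controls $\|\Ub\|_{L^\infty}$ and in which the nonlinearity loses essentially $3/2$ derivatives, with a constant linear in $\|\Th\|_{L^\infty}$. For $\gamma=1$ this gives a proof of global regularity without De Giorgi iteration. The same estimate yields a H\"older regularity criterion for all $\gamma>1/2$, an anisotropic counterpart of those in \cite{CW,FV3}.

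In Section~\ref{sec:blowup} we prove finite time blow-up for every $\gamma<3/4$, with a source which is smooth across the singular time (Theorem~\ref{thm:blowup}). We follow the strategy of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} for the porous media equation: the solution is a sum of oscillatory layers, each seeded by a tiny force and then amplified by its predecessors. Alp\"oge, Buckmaster and Coiculescu \cite{ABC} made their force smooth in time as well, and like them we use band-limited backgrounds to avoid a loss of derivatives. For that equation the force has since been removed \cite{Dai,Zheng}; see also \cite{CMZZ} for a cascade in the presence of weak dissipation. The correction of an unstable mode to high order is in the spirit of Grenier \cite{Grenier}. Two features are specific to \eqref{eq:MG}. First, since the symbol is unbounded, a new layer grows so quickly that the background may be frozen. Second, the vertical shear $\partial_3U_1$ of a single wave changes the vertical frequency of the next one as fast as that wave grows, and so tends to quench the instability. We therefore build each layer from {\em two} waves with asymptotically equal growth rates, whose shears cancel at a point where their gradients do not.

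In Section~\ref{sec:holder} we combine these results to find the sharp H\"older threshold for $1/2<\gamma<3/4$, and we state what remains open.

\section{Preliminaries}

We write $\|\cdot\|$ for the norm of $L^\infty(\TT^3)$, and
\[
B(f,g)=\MM f\cdot\nabla g=\nabla\cdot(g\,\MM f).
\]
The {\em spectrum} of a function is the support of its Fourier coefficients, and $m(D)$ is the multiplier with symbol $m$. The norm of $m(D)$ on $L^\infty(\TT^3)$ is at most the $L^1(\RR^3)$ norm of the inverse Fourier transform of $m$. The latter does not change under linear changes of the frequency variable. We use Bernstein's inequalities freely, along with the following standard bounds.

\begin{proposition}[{\bf Fractional heat estimates}]\label{prop:heat}
Let $\kappa>0$, $\gamma\in(0,1]$ and $E(t)=e^{-\kappa t(-\Delta)^\gamma}$. Then $\|E(t)f\|\le\|f\|$ and $\|\nabla E(t)f\|\le Ct^{-1/(2\gamma)}\|f\|$. If the spectrum of $f$ lies in $\{\la/2\le|\kk|\le2\la\}$, then $\|E(t)f\|\le Ce^{-ct\la^{2\gamma}}\|f\|$.
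\end{proposition}

Local existence for $\gamma>1/2$ is due to \cite{FRV}. We need it in the following form.

\begin{proposition}[{\bf Local existence and continuation}]\label{prop:local}
Let $\kappa>0$, $\gamma\in(1/2,1]$, $\Th_0\in C^\infty(\TT^3)$ and $S\in C^\infty([0,\infty)\times\TT^3)$. Then \eqref{eq:MG} has a unique smooth solution with $\Th(0)=\Th_0$ on a maximal interval $[0,T_*)$, and
\begin{align}
\|\Th(t)\|\le\|\Th_0\|+\int_0^t\|S(s)\|\,ds.\label{eq:max}
\end{align}
If $T_*<\infty$, then $\sup_{t<T_*}\|\Ub(t)\|=\infty$.
\end{proposition}

\begin{proof}
For $m\ge3$ the map $B\colon H^m\times H^m\to H^{m-1}$ is bounded. The norm of $E(t)\colon H^{m-1}\to H^m$ is at most $C(1+t^{-1/(2\gamma)})$, which is locally integrable. Hence Duhamel's formula has a unique local solution in $C_tH^m$. By the product estimate,
\[
\|B(\Th,\Th)\|_{H^{m-1}}\le C(\|\Ub\|+\|\nabla\Th\|)\|\Th\|_{H^m}.
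\]
Gr\"onwall's inequality with a weakly singular kernel shows that all $H^m$ norms stay bounded as long as $\|\Ub\|+\|\nabla\Th\|$ does. In particular the lifespan does not depend on $m$. Moreover
\[
\|\nabla\Th(t)\|\le\|\nabla\Th_0\|+C\int_0^t(t-s)^{-1/(2\gamma)}\big(\|\Ub\|\|\nabla\Th\|+\|S\|\big)\,ds,
\]
so a bound on $\|\Ub\|$ implies one on $\|\nabla\Th\|$. Estimate \eqref{eq:max} is the maximum principle \cite{CC}.
\end{proof}

We now introduce a decomposition adapted to \eqref{eq:M}. Fix an even $\psi\in C^\infty(\RR)$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $\la\in\{1,2,4,\dots\}$ let $\Delta_\la=\psi(|D|/\la)-\psi(2|D|/\la)$, and put
\[
c_{\la,R}(\kk)=\psi\Big(\frac{R^{1/2}k_2}{2\la}\Big)\psi\Big(\frac{Rk_3}{2\la}\Big).
\]
Define
\[
P_{\la,R}=\Delta_\la(c_{\la,R}-c_{\la,2R})(D)\quad\text{for }R=1,2,4,\dots,2\la,\qquad P_{\la,4\la}=\Delta_\la c_{\la,4\la}(D).
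\]
These operators are uniformly bounded on $L^\infty$, and $\sum_RP_{\la,R}=\Delta_\la$. On the support of the symbol of $P_{\la,R}$ we have
\begin{align}
&\la/2\le|\kk|\le2\la,\qquad |k_2|\le4\la R^{-1/2},\qquad|k_3|\le4\la R^{-1},\label{eq:box}\\
&|k_2|\ge\la R^{-1/2}\quad\text{or}\quad|k_3|\ge\la R^{-1},\qquad\text{provided that }R\le2\la.\label{eq:hole}
\end{align}

\begin{proposition}[{\bf Anisotropic bounds for the velocity}]\label{prop:blocks}
We have
\begin{align}
\|M_1P_{\la,R}f\|\lesssim R^{1/2}\|P_{\la,R}f\|,\qquad\|\MM P_{\la,R}f\|\lesssim R\|P_{\la,R}f\|.\label{eq:blocks}
\end{align}
Consequently, if the spectrum of $f$ lies in $\{|\kk|\le\rho\}$, with $\rho\geq1$, then
\begin{align}
\|M_1f\|\lesssim\rho^{1/2}\|f\|,\qquad\|\MM f\|\lesssim\rho\|f\|.\label{eq:ball}
\end{align}
\end{proposition}

\begin{proof}
On $\ZZ^3$ the symbol of $P_{\la,4\la}$ vanishes unless $k_3=0$, so $\MM P_{\la,4\la}=0$. For $R\le2\la$ write $\kk=\la(y_1,R^{-1/2}y_2,R^{-1}y_3)$, and let $q=y_1^2+R^{-1}y_2^2+R^{-2}y_3^2$ and $d=a^2y_3^2q+b^2y_2^4$. Then
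\begin{align*}
R^{-1/2}\hat M_1&=(ay_2y_3q-bR^{-1/2}y_1y_2^2y_3)/d,\\
R^{-1}\hat M_2&=-(ay_1y_3q+bR^{-3/2}y_2^3y_3)/d,\\
R^{-1}\hat M_3&=by_2^2(y_1^2+R^{-1}y_2^2)/d.
\end{align*}
On the set \eqref{eq:box}--\eqref{eq:hole} we have $|y_i|\le4$, $q\ge1/4$ and $\max(|y_2|,|y_3|)\ge1$. Hence $d$ is bounded below on a neighborhood of fixed width of this set. There the three right sides are smooth in $y$, uniformly in $R\ge1$. After multiplication by a cutoff their inverse Fourier transforms are uniformly bounded in $L^1$, which proves \eqref{eq:blocks}. Summing over $R\le2\la\le4\rho$ gives \eqref{eq:ball}.
\end{proof}

Lastly, we let $\CC^0=L^\infty$, and for $0<\alpha<1/2$ we define the anisotropic H\"older norm
\[
\|f\|_{\CC^\alpha}=\|f\|+\sup_{h\ne0}\frac{\|f(\cdot+h)-f\|}{|h_1|^\alpha+|h_2|^{2\alpha}+|h_3|^\alpha}.
\]
Thus $C^{2\alpha}\subset\CC^\alpha\subset C^\alpha$. Set $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,2\alpha,\alpha)$. Writing the convolutions in terms of increments of $f$, we obtain for $0\le\alpha<1/2$ and $\mu>0$
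\begin{align}
\|f-\psi(|D|/\mu)f\|\lesssim\mu^{-\alpha}\|f\|_{\CC^\alpha},\qquad\|\partial_i\psi(D_i/\mu)f\|\lesssim\mu^{1-\alpha_i}\|f\|_{\CC^\alpha}.\label{eq:holder}
\end{align}

\section{The regime $3/4<\gamma\le1$: global regularity results}\label{sec:global}

Our first main result requires no assumption on the size or on the spectrum of the data.

\begin{theorem}[{\bf Global existence for large data}]\label{thm:global}
Let $\kappa>0$ and $\gamma\in(3/4,1]$. For all $\Th_0\in C^\infty(\TT^3)$ and $S\in C^\infty([0,\infty)\times\TT^3)$, equation \eqref{eq:MG} has a unique solution $\Th\in C^\infty([0,\infty)\times\TT^3)$ with $\Th(0)=\Th_0$.
\end{theorem}

In view of \eqref{eq:max}, this is the case $\alpha=0$ of the following criterion.

\begin{theorem}[{\bf Regularity criterion}]\label{thm:criterion}
In the setting of Proposition~\ref{prop:local}, let $\alpha\in[0,1/2)$ satisfy $\alpha>3/2-2\gamma$. If $T_*<\infty$, then $\sup_{t<T_*}\|\Th(t)\|_{\CC^\alpha}=\infty$.
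\end{theorem}

For a small $\omega>0$ we use the seminorm
\[
\|f\|_X=\sup_{\la,R}\la^{1/2+\omega}R^{1/2}\|P_{\la,R}f\|.
\]
By \eqref{eq:blocks} it controls the velocity:
\begin{align}
\|\MM f\|\lesssim\sum_\la\sum_{R\le2\la}R^{1/2}\la^{-1/2-\omega}\|f\|_X\lesssim\|f\|_X.\label{eq:UX}
\end{align}
The proof of Theorem~\ref{thm:criterion} rests on the following estimate.

\begin{lemma}\label{lem:bilinear}
For $0\le\alpha<1/2$, all smooth $f$, and all $\la,R$, we have
\[
R^{1/2}\|P_{\la,R}B(f,f)\|\lesssim\la^{1-\alpha}\log(2\la)\,\|f\|_{\CC^\alpha}\|f\|_X.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bilinear}]
Write $H=\|f\|_{\CC^\alpha}$, $X=\|f\|_X$, $P=P_{\la,R}$ and $\Ub=\MM f$. By \eqref{eq:blocks} and \eqref{eq:holder}, a block $\Ub'=\MM P_{\la',R'}f$ of the velocity obeys
\begin{align}
\|\Ub'\|\lesssim X(R'/\la')^{1/2},\qquad\|U_1'\|\lesssim\min\big\{X(\la')^{-1/2-\omega},\ H(R')^{1/2}(\la')^{-\alpha}\big\}.\label{eq:U'}
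\end{align}
There are $\OO(\log2\la')$ values of $R'$ for each $\la'$, and $R\le4\la$. Therefore
\begin{align}
R^{1/2}\sum_{\la'\ge\la/8}\|\Delta_{\la'}U_1\|\lesssim X.\label{eq:U1high}
\end{align}
We split $f=f_<+f_>$, where $f_<=\psi(16|D|/\la)f$ has spectrum in $\{|\kk|\le\la/8\}$. By \eqref{eq:holder} we have $\|\partial_1f_<\|\lesssim H\la^{1-\alpha}$ and $\|f_>\|\lesssim H\la^{-\alpha}$.

{\em The term $P(\Ub\cdot\nabla f_<)$.} Only blocks with $\la/4\le\la'\le4\la$ contribute. Hence \eqref{eq:U1high} gives $R^{1/2}\|P(U_1\partial_1f_<)\|\lesssim XH\la^{1-\alpha}$. For the other two components, fix such a block and let $r=\min(R,R')$. By \eqref{eq:U'},
\[
R^{1/2}\|\Ub'\|\lesssim X(RR'/\la)^{1/2}\lesssim Xr^{1/2}.
\]
By \eqref{eq:box}, the frequencies of $f_<$ which contribute satisfy $|k_2|\le C\la r^{-1/2}$ and $|k_3|\le C\la r^{-1}$. We may thus insert the corresponding smooth cutoffs in front of $f_<$, and \eqref{eq:holder} yields
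\begin{align*}
R^{1/2}\|P(U_2'\partial_2f_<+U_3'\partial_3f_<)\|&\lesssim XHr^{1/2}\big((\la r^{-1/2})^{1-2\alpha}+(\la r^{-1})^{1-\alpha}\big)\\
&=XH\la^{1-\alpha}\big((r/\la)^\alpha+r^{\alpha-1/2}\big)\lesssim XH\la^{1-\alpha}.
\end{align*}
The sum over the blocks costs a factor $\log(2\la)$.

{\em The term $P\nabla\cdot(\Ub f_>)$.} For $i=2,3$ we use \eqref{eq:box}, Bernstein's inequality and \eqref{eq:UX} to get
\[
R^{1/2}\|\partial_iP(U_if_>)\|\lesssim\la\|\Ub\|\|f_>\|\lesssim XH\la^{1-\alpha}.
\]
For $i=1$ the derivative costs a factor $\la$, and the blocks with $\la'\ge\la/8$ contribute at most $CXH\la^{1-\alpha}$, by \eqref{eq:U1high}.

It remains to treat $P(U_1'f_>)$ for $\la'\le\la/16$. This time let $r=\min(R,R'\la/\la')$. By \eqref{eq:box}, the frequencies of $f_>$ which contribute satisfy
\[
3\la/8\le|\kk|\le17\la/8,\qquad|k_2|\le8\la r^{-1/2},\qquad|k_3|\le8\la r^{-1}.
\]
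On this set the Fourier coefficients of $f_>$ and $f$ agree. By \eqref{eq:hole}, and since $r\le4\la$, the set meets the support of $P_{\la'',R''}$ only if $\la''\approx\la$ and $R''\gtrsim r$. So we may replace $f_>$ by the sum of these blocks of $f$, whose norm is at most $CX(\la r)^{-1/2}$. Since $RR'/r=\max(R',R\la'/\la)\le4\la'$, the last bound in \eqref{eq:U'} gives
\[
R^{1/2}\|\partial_1P(U_1'f_>)\|\lesssim XH\la^{1/2}(\la')^{-\alpha}(RR'/r)^{1/2}\lesssim XH\la^{1/2}(\la')^{1/2-\alpha}.
\]
As $\alpha<1/2$, the sum over $R'$ and $\la'\le\la/16$ is at most $CXH\la^{1-\alpha}\log(2\la)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $T_*$ and $H=\sup_{t<T_*}\|\Th(t)\|_{\CC^\alpha}$ are both finite. Choose $\omega>0$ with $1+\omega\le2\gamma$ and $2\omega<\alpha+2\gamma-3/2$. For $t<T_*$ the quantity $X(t)=\sup_{s\le t}\|\Th(s)\|_X$ is finite. Duhamel's formula, Proposition~\ref{prop:heat} and Lemma~\ref{lem:bilinear} give, for $s\le t$,
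\begin{align*}
\la^{1/2+\omega}R^{1/2}\|P_{\la,R}\Th(s)\|&\le C\|\Th_0\|_X+C\la^{1+\omega-2\gamma}\sup_{[0,T_*]}\|S\|+C\la^{3/2+\omega-2\gamma-\alpha}\log(2\la)HX(t)\\
&\le C_1+C_2\la^{-\omega}HX(t),
\end{align*}
with $C_1,C_2$ independent of $t,\la,R$. Fix $\bar\la$ such that $C_2\bar\la^{-\omega}H\le1/2$. For $\la\le\bar\la$ the left side is at most $C\bar\la^{1+\omega}H$. Therefore
\[
X(t)\le C_1+C\bar\la^{1+\omega}H+\tfrac12X(t).
\]
So $X(t)$ is bounded on $[0,T_*)$, and by \eqref{eq:UX} so is $\|\Ub(t)\|$. This contradicts Proposition~\ref{prop:local}.
\end{proof}

\section{The regime $0<\gamma<3/4$: blow-up results}\label{sec:blowup}

Our second main result shows that the exponent $3/4$ in Theorem~\ref{thm:global} cannot be lowered.

\begin{theorem}[{\bf Finite time blow-up}]\label{thm:blowup}
Let $\kappa\ge0$, $\gamma\in(0,3/4)$, $T>0$, and $0\le\alpha_0<\min\{1/2,\,3/2-2\gamma\}$. There exist a source $S\in C_c^\infty([0,\infty)\times\TT^3)$ and a solution $\Th\in C^\infty([0,T)\times\TT^3)$ of \eqref{eq:MG}, both odd in $x_3$, such that $\Th(0)=0$ and
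\[
\sup_{t<T}\|\Th(t)\|_{\CC^{\alpha_0}}<\infty,\qquad\lim_{t\to T^-}\|\partial_2\Th(t)\|=\infty.
\]
\end{theorem}

When $\kappa>0$ and $\gamma>1/2$, this is the unique smooth solution given by Proposition~\ref{prop:local}. In the proof we translate time so that the singularity occurs at $t=0$. We denote by
\[
\Sr(\Th)=\partial_t\Th+B(\Th,\Th)+\kappa(-\Delta)^\gamma\Th
\]
the source which a given function $\Th$ requires.

\subsection{The inductive step}

Fix $\alpha$, and then $\delta\in(0,1)$, such that
\begin{align}
\alpha_0<\alpha<\min\{1/2,\,3/2-2\gamma\},\qquad(1+\delta)(2\gamma-1)<1/2-\alpha.\label{eq:parameters}
\end{align}
This is the only place where $\gamma<3/4$ is used. Next fix $\nu\in(0,\alpha)$ with $\alpha_0(1+\nu)<\alpha$, sufficiently small in terms of $\alpha,\gamma,\delta$. Below, $\OO(\nu)$ stands for a quantity bounded by an absolute constant times $\nu$.

To a large real number $\la$ we attach an amplitude and three integer frequencies,
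\[
A=\la^{-\alpha},\qquad\ell_1=\lfloor\la\rfloor,\qquad\ell_3=\lfloor\la^\nu\rfloor,\qquad\ell_2=\lfloor(2a\ell_1\ell_3/b)^{1/2}\rfloor.
\]
The quantities attached in the same way to $\la_+=\la^{1+\delta}$ are denoted by $A_+,L_1,L_2,L_3$. At $\kk=(\ell_1,\ell_2,r\ell_3)$ the denominator in \eqref{eq:M} equals $a^2\ell_1^2\ell_3^2(r^2+4+o(1))$ as $\la\to\infty$. Since $r/(r^2+4)=1/5$ for both $r=1$ and $r=4$, we obtain
\begin{align}
-\hat M_2(\kk)=\frac{\ell_1}{5a\ell_3}(1+o(1)),\qquad k_3\hat M_1(\kk)=\frac{r\ell_2}{5a}(1+o(1)),\qquad r\in\{1,4\}.\label{eq:twowaves}
\end{align}
These two waves will therefore grow at nearly the same rate, while producing different shears.

\begin{definition}[\bf Admissible background]
A real function $\Th\in C^\infty((-\infty,0]\times\TT^3)$, odd in $x_3$, is {\em $\la$-admissible} if the following conditions hold, the first three for all $t\le0$.
\begin{itemize}
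\item[(A1)] The spectrum of $\Th$ lies in $\{|k_i|\le\ell_i\log\la,\ i=1,2,3\}$.
\item[(A2)] We have $\|\partial_1\Th\|+\|\MM\Th\|\le A\la\log\la$, $\ \|\partial_2\Th\|+\ell_3\|M_1\Th\|\le A\ell_2\log\la$, and $\|\partial_3\Th\|\le\log\la$.
\item[(A3)] We have $\|\partial_t\partial_2\Th\|+\|\partial_tM_1\Th\|\le A^2\la^2$.
\item[(A4)] There is a point $\xx^*$ with $\partial_2\Th(0,\xx^*)\ge A\ell_2/2$ and $\partial_3M_1\Th(0,\xx^*)=0$.
\end{itemize}
\end{definition}

\begin{proposition}[{\bf Adding a layer}]\label{prop:step}
For every integer $K\ge1$ there is a number $\la(K)$ with the following property. If $\la\ge\la(K)$ and $\Th$ is $\la$-admissible, then there is a function $\theta$, vanishing for $t\le-1/\la$, such that $\Th+\theta$ is $\la_+$-admissible and, for all $t\le0$,
\begin{align}
\|\theta\|\le A_+\log\la_+,\qquad\|\Sr(\Th+\theta)-\Sr(\Th)\|\le\la^{-K}.\label{eq:step}
\end{align}
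\end{proposition}

The next two subsections contain the proof. In them, implicit constants may depend on the fixed parameters and on the integers $K,J,p,m$, but not on $\la$ or $\Th$. We always take $\la$ large in terms of these integers, of which only finitely many values are used for each $K$. We write $Y\lessapprox Y'$ for $Y\le C(\log\la)^CY'$, and keep $\lesssim$ for bounds without logarithms.

\subsection{Estimates for wave packets}

Let $\Th$ be $\la$-admissible and $\Ub=\MM\Th$. Put
\[
g=\partial_2\Th(0,\xx^*),\qquad u=U_1(0,\xx^*),\qquad\sigma=\frac{gL_1}{aL_3},\qquad\tau=\frac{(\log\la)^2}{\sigma}.
\]
The new layer will grow at a rate close to $\sigma/5$ during the interval $[-\tau,0]$. The small parameter of the construction, and the frequencies of the envelope of the layer, are
\[
\eps=\la^{-\nu\delta/3},\qquad N_1=\eps^{-4}\ell_1,\qquad N_2=\eps^{-4}\ell_2,\qquad N_3=\eps^{-2}\ell_3.
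\]
Since $\nu$ is small, we have
\begin{align}
L_3\approx\eps^{-3}\ell_3,\qquad\ell_i\log\la\le N_i\lesssim\eps L_i,\qquad N_1^{1/2}\le L_2/L_3.\label{eq:scales}
\end{align}
By (A2) and (A4),
\begin{align}
A\ell_2L_1/L_3\lesssim\sigma\lessapprox A\ell_2L_1/L_3,\qquad\text{so that}\qquad\sigma=\sigma_0\la^{\OO(\nu)},\quad\sigma_0:=A\la^{1/2}\la_+.\label{eq:sigma}
\end{align}
In particular $\tau\le1/\la$. We call a quantity {\em negligible} if it is $\lessapprox\sigma_0\la^{-c+\OO(\nu)}$ for some $c>0$ depending only on $\alpha,\gamma,\delta$. Only finitely many values of $c$ occur below, and we take $\nu$ so small that all these quantities are at most $\eps\sigma$.

The new layer will be odd in $x_3$, so the values of $\hat\MM$ on $\{k_3=0\}$ do not affect the conclusion of Proposition~\ref{prop:step}. During its proof we define $\hat\MM$ by the formula \eqref{eq:M} also at points with $k_3=0$ and $|k_2|\ge L_2/2$. The symbol remains real, even and orthogonal to $\kk$. Let
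\[
\bar\xx=(x_1,x_2,-x_3),\qquad\Rf f(\xx)=-f(\bar\xx).
\]
Since $\hat M_1,\hat M_2$ are odd in $k_3$ and $\hat M_3$ is even in $k_3$, we have $B(\Rf f,\Rf f')=\Rf B(f,f')$. Also $\Rf\Th=\Th$.

For $j,l\in\ZZ$ let $\kk_{jl}=(jL_1,jL_2,lL_3)$ and $e_{jl}=\exp(\ii\kk_{jl}\cdot(\xx-\xx^*))$. A {\em $J$-packet} is a smooth function on $[-\tau,0]\times\TT^3$ of the form
\[
f=\sum_{|j|,|l|\le J}h_{jl}(t,\xx)\,e_{jl}(\xx),
\]
where each envelope $h_{jl}$ has spectrum in $\{|\xi_i|\le JN_i\}$. By \eqref{eq:scales} the summands have disjoint spectra, so this representation is unique. We denote by $f^\lo$ the sum of the terms with $j=0$, and set $f^\hi=f-f^\lo$. With
\[
d_i(\xx)=\dist(x_i-x_i^*,2\pi\ZZ),\qquad w=1+N_1d_1+N_2d_2+N_3d_3,
\]
we define, for integers $p\ge0$,
\[
\pn{f}{p}=\sup_{-\tau\le t\le0}e^{-\sigma t/6}\Big(\sum_l\|h_{0l}(t)\|+\sum_{j\ne0}\sum_l\|w^ph_{jl}(t)\|\Big).
\]
Thus $f^\hi$ is concentrated near $\xx^*$, whereas no localization is imposed on $f^\lo$.

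\begin{lemma}\label{lem:multiplier}
Let $he_{jl}$ be a term of a $J$-packet, and write $\MM(he_{jl})=\Vb e_{jl}$. Then $\|w^p\partial_ih\|\lesssim N_i\|w^ph\|$. If $j=0$, then $\|V_1\|\lesssim N_1^{1/2}\|h\|$ and $\|\Vb\|\lesssim N_1\|h\|$. If $j\ne0$, then with $\mu_1=L_2/L_3$ and $\mu_2=\mu_3=L_1/L_3$ we have
\[
|\hat M_i(\kk_{jl})|\lesssim\mu_i,\qquad\|w^p(V_i-\hat M_i(\kk_{jl})h)\|\lesssim\eps\mu_i\|w^ph\|.
\]
Moreover $\pn{(-\Delta)^\gamma f}{p}\lesssim\la_+^{2\gamma}\pn{f}{p}$ for every $J$-packet $f$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:multiplier}]
Suppose that a symbol $n$ satisfies $|\partial^\beta n|\le C_\beta\,\mu\prod_iN_i^{-\beta_i}$ on $\{|\xi_i|\le2JN_i\}$ for all multi-indices $\beta$. The kernel of $n(\xi)\prod_i\psi(\xi_i/(JN_i))$ is then bounded by $C\mu N_1N_2N_3(1+\sum N_i|y_i|)^{-p-4}$. Since $w(\xx)\le w(\xx-y)(1+\sum N_i|y_i|)$, it follows that
\begin{align}
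\|w^pn(D)h\|\lesssim\mu\|w^ph\|.\label{eq:weighted}
\end{align}
This applies to $n=\xi_i$ with $\mu=N_i$. For $j\ne0$ it applies to $n=|\kk_{jl}+\xi|^{2\gamma}$ with $\mu=\la_+^{2\gamma}$.

For $j\ne0$ consider the variables $y_i=k_i/L_i$ in the region where $|y_i|\le J+1$ and $|y_2|\ge1/2$. As $L_2^2\approx L_1L_3$, the denominator in \eqref{eq:M} is $L_1^2L_3^2$ times a polynomial in $y$ which has bounded coefficients and is bounded below. The numerator of $\hat M_i$ is $\mu_iL_1^2L_3^2$ times a polynomial with bounded coefficients. So $\hat M_i/\mu_i$ is smooth in $y$, uniformly in $\la$. By \eqref{eq:scales}, we may apply \eqref{eq:weighted} to $n=\hat M_i(\kk_{jl}+\xi)-\hat M_i(\kk_{jl})$ with $\mu=\eps\mu_i$.

For $j=0$ the spectrum of $he_{0l}$ lies in $\{|\kk|\lesssim N_1,\ |k_2|<L_2/2\}$, and we use \eqref{eq:ball} and Bernstein's inequality.
\end{proof}

In particular, by \eqref{eq:scales}, every $J$-packet satisfies
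\begin{align}
\|f\|+\frac{\|\partial_1f\|+\|\MM f\|}{L_1}+\frac{\|\partial_2f\|+L_3\|M_1f\|+\|\partial_3M_1f\|}{L_2}+\frac{\|\partial_3f\|}{L_3}\lesssim e^{\sigma t/6}\pn{f}{0}.\label{eq:packet}
\end{align}

We now freeze the coefficients of the linearized equation at $(0,\xx^*)$. Let $Z$ be the operator which multiplies $h_{jl}$ by the number
\[
z_{jl}=-\ii jL_1u-\hat M_2(\kk_{jl})g\quad(j\ne0),\qquad z_{0l}=0.
\]
The linearization of $\Sr$ at $\Th$ is $\partial_t-Z+\EE$, where
\[
\EE f=Zf+B(\Th,f)+B(f,\Th)+\kappa(-\Delta)^\gamma f.
\]
To account for the interaction of a packet with its mirror image, we also define
\[
Q(f,f')=B(f,f')+B(\Rf f^\lo,f')+B\big(f^\hi,\Rf(f')^\lo\big).
\]

\begin{lemma}\label{lem:errors}
If $f,f'$ are $J$-packets, then $\EE f$ and $Q(f,f')$ are $2J$-packets, and
\[
\pn{\EE f}{p}\lessapprox\eps\sigma\pn{f}{p+2},\qquad\pn{Q(f,f')}{p}\lesssim\eps\sigma A_+^{-1}\pn{f}{p}\pn{f'}{p}.
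\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:errors}]
Note that $\Rf f^\lo$ is a $J$-packet which has only terms with $j=0$, and has the same norm as $f^\lo$. The claim about the spectra then follows from (A1) and \eqref{eq:scales}. For the estimates it suffices to consider single terms $f=he_{jl}$ and $f'=h'e_{j'l'}$. We write $\MM f=\Vb e_{jl}$.

{\em The linear term.} The diffusion costs a factor $\la_+^{2\gamma}=\sigma_0\la^{(1+\delta)(2\gamma-1)+\alpha-1/2}$, which is negligible by \eqref{eq:parameters}. If $j=0$, then by (A2) and Lemma~\ref{lem:multiplier} the other terms cost, up to logarithms,
\[
A\ell_2N_1+A\la(N_2+L_3)+A\la N_1^{1/2}+N_1\lesssim\sigma_0\la^{-\delta+\OO(\nu)},
\]
which is negligible as well. If $j\ne0$, the envelope of $Zf+B(\Th,f)+B(f,\Th)$ is
\begin{align}
&\ii jL_1(U_1-u)h+\hat M_2(\kk_{jl})(\partial_2\Th-g)h+\big(V_2-\hat M_2(\kk_{jl})h\big)\partial_2\Th\label{eq:E1}\\
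&\qquad+\Ub\cdot\nabla h+\ii(jL_2U_2+lL_3U_3)h+V_1\partial_1\Th+V_3\partial_3\Th.\label{eq:E2}
\end{align}
The terms in \eqref{eq:E2} cost, up to logarithms, the negligible factor
\[
A\ell_2N_1+A\la L_2+L_1\lesssim\sigma_0\la^{\OO(\nu)}\big(\la^{-\delta}+\la^{-\delta/2}+\la^{\alpha-1/2}\big).
\]
For \eqref{eq:E1} we use Taylor's formula about $(0,\xx^*)$, with (A1)--(A3) and Bernstein's inequality. Since $\partial_3U_1(0,\xx^*)=0$, no term linear in $d_3$ appears for $U_1$:
\begin{align*}
|U_1-u|&\lessapprox\frac{A\ell_2}{\ell_3}(\ell_1d_1+\ell_2d_2+\ell_3^2d_3^2)+\tau A^2\la^2\lesssim\frac{A\ell_2}{\ell_3}\eps^4w^2+\tau A^2\la^2,\\
|\partial_2\Th-g|&\lessapprox A\ell_2(\ell_1d_1+\ell_2d_2+\ell_3d_3)+\tau A^2\la^2\lesssim A\ell_2\eps^2w+\tau A^2\la^2.
\end{align*}
The quantity $L_1\tau A^2\la^2\lessapprox\sigma_0\la^{-\delta+\OO(\nu)}$ is negligible. By \eqref{eq:scales} and \eqref{eq:sigma} we have $L_1A\ell_2/\ell_3\lesssim\eps^{-3}\sigma$ and $\mu_2A\ell_2\lesssim\sigma$. Hence the first two terms of \eqref{eq:E1} are $\lessapprox\eps\sigma w^2|h|$ pointwise. By Lemma~\ref{lem:multiplier}, the third costs $\eps\mu_2\|\partial_2\Th\|\lessapprox\eps\sigma$.

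{\em The quadratic term.} It suffices to estimate $B(f,f')$. Its envelope with respect to $e_{j+j',l+l'}$ is
\begin{align}
\ii j'(L_1V_1+L_2V_2)h'+\ii l'L_3V_3h'+\Vb\cdot\nabla h'.\label{eq:Q}
\end{align}
If $j=0$, then $L_1V_1+L_2V_2$ costs $L_1N_1^{1/2}+L_2N_1$. If $j\ne0$, incompressibility gives
\[
\ii j(L_1V_1+L_2V_2)=-\nabla\cdot\Vb-\ii lL_3V_3,
\]
so the same expression costs only $N_1L_2+N_2L_1+L_1$. In both cases the last two terms of \eqref{eq:Q} cost at most $N_1L_2+N_2L_1+L_3L_1$. All these factors are bounded by
\[
\la^{1/2+\OO(\nu)}\la_+=A_+^{-1}\sigma_0\la^{-\alpha\delta+\OO(\nu)}\le A_+^{-1}\eps\sigma.
\]
If $j+j'\ne0$, then at least one of $j,j'$ is not zero, and the corresponding factor carries the weight $w^p$. Finally, $e^{\sigma t/3}\le e^{\sigma t/6}$ for $t\le0$.
\end{proof}

\subsection{Construction of the new layer}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
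{\em Step 1: the principal part.} Fix a real Schwartz function $\varphi$ on $\RR^3$ with $\varphi(0)=1$ and with $\hat\varphi$ supported in $[-1,1]^3$. Let $\chi$ be the $2\pi$-periodization of $\varphi(N_1(x_1-x_1^*),N_2(x_2-x_2^*),N_3(x_3-x_3^*))$. Its spectrum lies in $\{|\xi_i|\le N_i\}$, we have $|\chi|\lesssim w^{-p}$ for every $p$, and $\chi=1+o(1)$ at points where $w=1+o(1)$. Define the $4$-packet
\[
f_0=A_+\,\chi\ {\rm Im}\big(2e^{z_{11}t}e_{11}+e^{z_{14}t}e_{14}\big).
\]
Since $z_{-j,-l}=\overline{z_{jl}}$, we have $(\partial_t-Z)f_0=0$. By \eqref{eq:twowaves}, applied at $\la_+$, the real parts of $z_{11}$ and $z_{14}$ equal $(1/5+o(1))\sigma\ge\sigma/6$. Thus $\pn{f_0}{p}\lesssim A_+$.

{\em Step 2: the corrections.} Define a right inverse $G$ of $\partial_t-Z$ by its action on envelopes,
\[
h_{jl}\mapsto\int_{t_{jl}}^te^{z_{jl}(t-s)}h_{jl}(s)\,ds,\qquad t_{jl}=\begin{cases}0&\text{if }{\rm Re}\,z_{jl}\ge\sigma/6,\\-\tau&\text{otherwise.}\end{cases}
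\]
In both cases $({\rm Re}\,z_{jl}-\sigma/6)(t-s)\le0$ on the domain of integration. Hence $\pn{Gf}{p}\le\tau\pn{f}{p}$. Also, $G$ maps real $J$-packets to real $J$-packets. Let $F(f)=\EE f+Q(f,f)$ and $f_{-1}=0$, and define
\begin{align}
f_{m+1}=f_0-GF(f_m),\qquad\text{so that}\qquad\partial_tf_{m+1}=Zf_{m+1}-F(f_m).\label{eq:iteration}
\end{align}
Then $f_m$ is a real $2^{m+2}$-packet. For $m\ge0$, the differences $v_m=f_m-f_{m-1}$ satisfy
\[
F(f_m)-F(f_{m-1})=\EE v_m+Q(v_m,f_m)+Q(f_{m-1},v_m),\qquad v_{m+1}=-G\big(F(f_m)-F(f_{m-1})\big).
\]
Since $\sigma\tau=(\log\la)^2$, Lemma~\ref{lem:errors} and induction on $m$ give, for all $m,p\ge0$,
\[
\pn{v_m}{p}\lessapprox\eps^mA_+,\qquad\pn{F(f_m)-F(f_{m-1})}{p}\lessapprox\eps^{m+1}\sigma A_+.
\]
Fix an integer $I$ with $I\nu\delta/3\ge K+5$, and let $f=f_I$. As $\sigma\le\la_+^2\le\la^4$, we obtain
\begin{align}
\pn{f-f_0}{p}\lessapprox\eps A_+,\qquad\pn{f}{p}\lesssim A_+,\qquad\pn{(\partial_t-Z)f+F(f)}{0}\lessapprox\la^{-K-1}.\label{eq:f}
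\end{align}
By (A2) we have $|z_{jl}|\lessapprox\eps^{-3}\sigma$, so \eqref{eq:iteration} also gives
\begin{align}
\pn{\partial_tf}{0}\lessapprox\eps^{-3}\sigma A_+.\label{eq:ft}
\end{align}
Fix a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[-1/2,\infty)$. We define
\[
\theta=\zeta(t/\tau)(f+\Rf f),
\]
extended by zero to $t\le-\tau$. This function is smooth, real and odd in $x_3$. It satisfies $\|\theta\|\lesssim A_+$, which gives the first bound in \eqref{eq:step}.

{\em Step 3: the source.} On $[-\tau,-\tau/2]$, estimates \eqref{eq:packet}, \eqref{eq:f} and \eqref{eq:ft} show that every term of $\Sr(\Th+\theta)-\Sr(\Th)$ is bounded by a fixed power of $\la$ times $e^{-\sigma\tau/12}=e^{-(\log\la)^2/12}$. This is $o(\la^{-K})$. On $[-\tau/2,0]$, the symmetry of $B$ and the definition of $Q$ give
\begin{align}
\Sr(\Th+\theta)-\Sr(\Th)=(1+\Rf)\Big((\partial_t-Z)f+F(f)+B(f^\hi,\Rf f^\hi)\Big).\label{eq:residual}
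\end{align}
In view of \eqref{eq:f}, only the last term remains to be bounded. The odd function $\partial_2\Th$ vanishes for $x_3\in\pi\ZZ$, and $\|\partial_3\partial_2\Th\|\le A\ell_2\ell_3(\log\la)^2$. Thus (A4) forces $\dist(x_3^*,\pi\ZZ)\ge(2\ell_3(\log\la)^2)^{-1}$. Consequently, for every $\xx$,
\begin{align}
w(\xx)w(\bar\xx)\ge N_3\big(d_3(\xx)+d_3(\bar\xx)\big)\ge2N_3\dist(x_3^*,\pi\ZZ)\ge(\eps\log\la)^{-2}\ge\eps^{-1}.\label{eq:separation}
\end{align}
By Lemma~\ref{lem:multiplier} and \eqref{eq:f} with $p=I$, we have $|\MM f^\hi|+|\nabla f^\hi|\lesssim\la_+w^{-I}$. The last term in \eqref{eq:residual} is therefore $\lesssim\la_+^2\eps^I\le\la^{-K-1}$. This proves \eqref{eq:step}.

{\em Step 4: conditions {\rm(A1)--(A3)} at the scale $\la_+$.} The spectrum of $\theta$ lies in $\{|k_i|\lesssim L_i\}$, which gives (A1). By \eqref{eq:packet} and \eqref{eq:f},
\[
\|\partial_1\theta\|+\|\MM\theta\|\lesssim A_+\la_+,\qquad\|\partial_2\theta\|+L_3\|M_1\theta\|\lesssim A_+L_2,\qquad\|\partial_3\theta\|\lesssim A_+L_3\le1.
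\]
Since $\alpha<1/2$ and $\nu$ is small, the background satisfies $\|\partial_1\Th\|+\|\MM\Th\|=o(A_+\la_+)$ and
\begin{align}
\|\partial_2\Th\|+L_3\|M_1\Th\|+\|\partial_3M_1\Th\|\lessapprox A_+L_2\la^{-\delta(1/2-\alpha)+\OO(\nu)}=o(A_+L_2).\label{eq:old}
\end{align}
As $\log\la_+=(1+\delta)\log\la$, condition (A2) follows. By \eqref{eq:packet} and \eqref{eq:ft},
\[
\|\partial_t\partial_2\theta\|+\|\partial_tM_1\theta\|\lessapprox\eps^{-3}\sigma A_+L_2=A_+^2\la_+^2\la^{-\delta(1/2-\alpha)+\OO(\nu)}.
\]
Together with $A\la=o(A_+\la_+)$, this gives (A3).

{\em Step 5: condition {\rm(A4)} at the scale $\la_+$.} Consider the segment
\[
\xx(s)=\xx^*+\frac s3\Big(0,-\frac1{L_2},\frac1{L_3}\Big),\qquad0\le s\le\pi.
\]
On it $e_{11}=1$, $e_{14}=e^{\ii s}$, and $w=1+\OO(\eps)$. We evaluate $\partial_2(\Th+\theta)$ and $\partial_3M_1(\Th+\theta)$ there at $t=0$. The contribution of $\Th$ is $o(A_+L_2)$ by \eqref{eq:old}. So is that of $(1+\Rf)(f-f_0)$, by \eqref{eq:packet} and \eqref{eq:f}, and that of $\Rf f_0$, by Lemma~\ref{lem:multiplier} and \eqref{eq:separation}. Applying Lemma~\ref{lem:multiplier} and \eqref{eq:twowaves} to $f_0$, we find, uniformly in $s$,
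\begin{align*}
\partial_2(\Th+\theta)(0,\xx(s))&=A_+L_2\big(2+\cos s+o(1)\big),\\
\partial_3M_1(\Th+\theta)(0,\xx(s))&=\frac{A_+L_2}{5a}\big(2+4\cos s+o(1)\big).
\end{align*}
The first expression is at least $A_+L_2/2$ on the whole segment. The second is positive at $s=0$ and negative at $s=\pi$, so it vanishes in between. This proves (A4).
\end{proof}

\subsection{Formation of the singularity}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $\la_0\ge\max\{\la(1),2/T\}$ be large, and set $\la_{n+1}=\la_n^{1+\delta}$. With $A,\ell_i$ attached to $\la_0$, we start from the time independent function
\[
\Th^{(0)}=A\sin(\ell_1x_1+\ell_2x_2)\big(2\sin(\ell_3x_3)+\sin(4\ell_3x_3)\big).
\]
It satisfies (A1)--(A3), by \eqref{eq:ball} and \eqref{eq:twowaves}. At the point $(0,0,s/\ell_3)$ we have, by \eqref{eq:twowaves},
\[
\partial_2\Th^{(0)}=A\ell_2(2\sin s+\sin4s),\qquad\partial_3M_1\Th^{(0)}=\frac{A\ell_2}{5a}\big(2\sin s+4\sin4s+o(1)\big).
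\]
For $s\in[3\pi/8,\pi/2]$ the first expression exceeds $A\ell_2/2$, and the second changes sign. Hence $\Th^{(0)}$ is $\la_0$-admissible.

Let $K_n$ be the largest $K\le n+1$ with $\la(K)\le\la_n$. Then $K_n\to\infty$. Admissibility does not depend on $K$, so we may apply Proposition~\ref{prop:step} repeatedly, with $K=K_n$. This produces $\la_{n+1}$-admissible functions $\Th^{(n+1)}=\Th^{(n)}+\theta_n$. Both $\theta_n$ and
\[
S_n=\Sr(\Th^{(n+1)})-\Sr(\Th^{(n)})
\]
vanish for $t\le-1/\la_n$, and in particular for $t\le-T/2$. On $[-T,0]$ we define
\[
\Th=\zeta(t/T)\Th^{(0)}+\sum_{n\ge0}\theta_n,\qquad S=\Sr\big(\zeta(t/T)\Th^{(0)}\big)+\sum_{n\ge0}S_n.
\]
The sums are locally finite for $t<0$. Thus $\Th$ is a smooth solution of \eqref{eq:MG} on $[-T,0)$, and $\Th(-T)=0$.

We next show that $S$ is smooth up to $t=0$. By Lemma~\ref{lem:time} in the Appendix, $\|\partial_t^rS_n\|\le\la_n^{C_r}$ with $C_r$ independent of $n$. The Landau--Kolmogorov inequality on a half-line states that $\sup|\phi^{(r)}|^2\le C(r)\sup|\phi|\sup|\phi^{(2r)}|$. Combining it with \eqref{eq:step}, (A1) and Bernstein's inequality, we get
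\[
\sup_{t\le0}\|\partial_t^r\nabla^qS_n\|\le C(r,q)\,\la_n^{4q+(C_{2r}-K_n)/2}.
\]
This is summable in $n$ for all $r,q\geq0$. Hence $S\in C^\infty([-T,0]\times\TT^3)$. We extend $S$ smoothly to $t>0$, multiply by a cutoff in time, and take the odd part in $x_3$.

By \eqref{eq:step}, (A1) and Bernstein's inequality,
\[
\|\theta_n\|_{\CC^{\alpha_0}}\le C\la_{n+1}^{-\alpha+\alpha_0(1+\nu)}(\log\la_{n+1})^2,
\]
which is summable. So $\Th$ is bounded in $\CC^{\alpha_0}$ and continuous on $[-T,0]\times\TT^3$.

Finally, let $A,\ell_2$ be attached to $\la_n$, and let $\xx^*$ be the point given by (A4) for $\Th^{(n)}$. Put $h=(2\ell_2(\log\la_n)^2)^{-1}$. We have $\|\partial_2^2\Th^{(n)}\|\le A\ell_2^2(\log\la_n)^2$ and $\|\Th(0)-\Th^{(n)}(0)\|\le C\la_{n+1}^{-\alpha}\log\la_{n+1}$. Therefore
\[
\frac{\Th(0,\xx^*+(0,h,0))-\Th(0,\xx^*)}{h}\ge A\ell_2\Big(\frac14-C\la_n^{-\alpha\delta}(\log\la_n)^3\Big),
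\]
which tends to infinity with $n$. Thus $\Th(0)$ is not Lipschitz in $x_2$. Since $\Th(t)\to\Th(0)$ uniformly, $\|\partial_2\Th(t)\|$ cannot stay bounded along any sequence $t\to0^-$. Translating time by $T$ completes the proof.
\end{proof}

\section{The regime $1/2<\gamma\le3/4$: a threshold in terms of H\"older regularity}\label{sec:holder}

In this range smooth solutions exist locally, and the two preceding sections give matching conditions for their continuation.

\begin{corollary}[{\bf Sharp H\"older exponent}]
Let $\kappa>0$, $\gamma\in(1/2,3/4]$ and $\alpha\in[0,1/2)$.
\begin{itemize}
\item[(i)] If $\alpha>3/2-2\gamma$, then a smooth solution with a smooth source can be continued as long as it stays bounded in $\CC^\alpha$. In particular, for $\gamma=3/4$ a bound in any H\"older space suffices.
\item[(ii)] If $\alpha<3/2-2\gamma$, then there is a smooth solution with a smooth source which blows up in finite time while staying bounded in $\CC^\alpha$.
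\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:criterion} and the inclusion $C^{2\alpha}\subset\CC^\alpha$. Part (ii) follows from Theorem~\ref{thm:blowup}.
\end{proof}

\begin{remark}
Two questions are not settled here. The first is global regularity at $\gamma=3/4$, where Lemma~\ref{lem:bilinear} with $\alpha=0$ gains nothing at high frequencies, and \eqref{eq:parameters} cannot be satisfied. The second is whether blow-up can occur with $S=0$ when $1/2<\gamma<3/4$. Our construction needs the source to seed each layer shortly before the singular time.
\end{remark}

\appendix
\section{Polynomial bounds for the time derivatives of the source}

The number of iterations used to build $\theta_n$ grows with $n$. Here we check that this does not affect the crude bounds used in the proof of Theorem~\ref{thm:blowup}.

\begin{lemma}\label{lem:time}
The thresholds $\la(K)$ may be chosen so that, for every $r\ge0$, there is a constant $C_r$ with $\|\partial_t^rS_n(t)\|\le\la_n^{C_r}$ for all $n\ge0$ and $t\le0$.
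\end{lemma}

\begin{proof}
Enlarge $\la(K)$ so that, in the proof of Proposition~\ref{prop:step}, all the iterates $f_0,\dots,f_I$ are bounded by $1$ and have spectrum in $\{|\kk|\le\la_+^2\}$, and so that $1/\tau$ and all the numbers $|z_{jl}|$ which occur are at most $\la_+^2$.

On functions with spectrum in $\{|\kk|\le2\la_+^2\}$, a Fourier multiplier whose symbol is bounded by $\mu$ has norm at most $C\la_+^6\mu$ on $L^\infty$. Hence the time independent operators $Z$, $\MM$, $\nabla$, $(-\Delta)^\gamma$, $\Rf$ and $f\mapsto f^\lo$ have norms at most $\la^C$, with $C$ independent of $K$.

We claim that the $r$-th time derivatives of $\Th^{(n)}$, of $\theta_n$, and of all the iterates $f_m$ at stage $n$ are bounded by $\la_n^{C_r'}$, with $C_r'$ independent of $n$ and $m$. For $r=0$ this follows from the above and \eqref{eq:step}. Assume the claim up to order $r$, and differentiate $r$ times the identities $\partial_tf_0=Zf_0$ and $\partial_tf_{m+1}=Zf_{m+1}-F(f_m)$. The right sides involve only the operators just listed, products of two factors, and derivatives of order at most $r$ of $f_m$, $f_{m+1}$ and $\Th^{(n)}$. This bounds the derivatives of order $r+1$ of all the iterates, with an exponent independent of $m$ and $n$. The bound for $\theta_n=\zeta(t/\tau)(f_I+\Rf f_I)$ follows from the Leibniz rule, and the bound for $\Th^{(n)}=\Th^{(0)}+\sum_{n'<n}\theta_{n'}$ by summation. This proves the claim.

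The lemma follows, since
\[
S_n=\partial_t\theta_n+\kappa(-\Delta)^\gamma\theta_n+B(\Th^{(n)},\theta_n)+B(\theta_n,\Th^{(n)})+B(\theta_n,\theta_n).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} L.~Alp\"oge, T.~Buckmaster, M.~P.~Coiculescu, {\em Extending the C\'ordoba--Mart\'inez-Zoroa IPM blow-up to uniformly space-time smooth forcing}. arXiv:2609.16470.

\bibitem{CW} P.~Constantin, J.~Wu, {\em Regularity of H\"older continuous solutions of the supercritical quasi-geostrophic equation}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 25} (2008), 1103--1110.

\bibitem{CC} A.~C\'ordoba, D.~C\'ordoba, {\em A maximum principle applied to quasi-geostrophic equations}. Comm. Math. Phys. {\bf 249} (2004), 511--528.

\bibitem{CMZ} D.~C\'ordoba, L.~Mart\'inez-Zoroa, {\em Finite time singularities of smooth solutions for the 2D incompressible porous media (IPM) equation with a smooth source}. arXiv:2410.22920.

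\bibitem{CMZZ} D.~C\'ordoba, L.~Mart\'inez-Zoroa, F.~Zheng, {\em Finite time blow-up for the hypodissipative Navier Stokes equations with a force in $L^1_tC^{1,\epsilon}_x\cap L^\infty_tL^2_x$}. Arch. Ration. Mech. Anal. {\bf 250} (2026), 38.

\bibitem{Dai} M.~Dai, {\em Finite-time blowup for 2D unforced IPM}. arXiv:2610.06712.

\bibitem{FRV} S.~Friedlander, W.~Rusin, V.~Vicol, {\em On the supercritically diffusive magneto-geostrophic equations}. Nonlinearity {\bf 25} (2012); arXiv:1110.1129.

\bibitem{Survey} S.~Friedlander, W.~Rusin, V.~Vicol, {\em The magneto-geostrophic equations: a survey}. arXiv:1302.0925.

\bibitem{FS15} S.~Friedlander, A.~Suen, {\em Existence, uniqueness, regularity and instability results for the viscous magneto-geostrophic equation}. Nonlinearity {\bf 28} (2015); arXiv:1411.1980.

\bibitem{FS26} S.~Friedlander, A.~Suen, {\em Long time dynamics and anomalous dissipation of energy in viscous forced active scalar equations}. arXiv:2603.16173.

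\bibitem{FV1} S.~Friedlander, V.~Vicol, {\em Global well-posedness for an advection-diffusion equation arising in magneto-geostrophic dynamics}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 28} (2011), 283--301.

\bibitem{FV2} S.~Friedlander, V.~Vicol, {\em On the ill/well-posedness and nonlinear instability of the magneto-geostrophic equations}. Nonlinearity {\bf 24} (2011), 3019--3042.

\bibitem{FV3} S.~Friedlander, V.~Vicol, {\em Higher regularity of H\"older continuous solutions of parabolic equations with singular drift velocities}. arXiv:1102.0585.

\bibitem{Grenier} E.~Grenier, {\em On the nonlinear instability of Euler and Prandtl equations}. Comm. Pure Appl. Math. {\bf 53} (2000), 1067--1091.

\bibitem{Lear} D.~Lear, {\em On the non-diffusive magneto-geostrophic equation}. arXiv:1810.09283.

\bibitem{ML} H.~K.~Moffatt, D.~E.~Loper, {\em The magnetostrophic rise of a buoyant parcel in the Earth's core}. Geophys. J. Int. {\bf 117} (1994), 394--402.

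\bibitem{Zheng} F.~Zheng, {\em Finite-time blowup of the IPM equation from smooth initial data without forcing}. arXiv:2610.06544.

\end{thebibliography}

\end{document}
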